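# Supersoft Z′ mediation for inverted effective SUSY: closed-form smuon masses and the muon magnetic moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverted effective supersymmetry uses family-dependent $Z'$ mediation to make the stops heavy while the smuons stay light. The heavy scalars induce a negative smuon mass squared. In the original models this limits the stop-to-smuon mass ratio to about 10, unless it is cancelled against gravity mediation. We show that a Dirac mass for the $Z'$ gaugino, with suitable charges, raises the ratio to about 40. We obtain the induced smuon masses in closed form at their leading (three-loop) order, including the non-logarithmic terms. The two-loop hypercharge logarithm cancels because the charges are anomaly free. The remaining logarithm is within 1.37 of a lower bound obeyed by every $Z'$ mediation with a non-negative kernel. An explicit model has 20 TeV stops, 1 TeV smuons, $a_\mu^{\rm SUSY}\simeq3\times10^{-10}$ and negligible $\mu\to e\gamma$.

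## I. Introduction

A 125 GeV Higgs boson in the minimal supersymmetric standard model (MSSM) needs stops near 20 TeV if stop mixing is small and $\tan\beta\simeq20$ [1]. A visible contribution to the muon magnetic moment needs smuons near 1 TeV. The measurement and the lattice-based prediction now agree [2],

$$\Delta a_\mu=(3.8\pm6.3)\times10^{-10},\tag{1}$$

so the relevant size for such a contribution is a few times $10^{-10}$.

Kim [3] proposed to produce this spectrum by combining gravity mediation with $Z'$ mediation [4,5] under which the muon is neutral. He called it inverted effective SUSY (IeffSUSY). Its main obstacle is the two-loop term by which heavy scalars drive light ones tachyonic [6]. Let $\delta m^2$ be the larger in magnitude of the two induced smuon squared masses. Then

$$\rho=m_{\tilde t}/|\delta m^2|^{1/2}$$

is the hierarchy available without a cancellation. For the charges and messenger scales scanned in Ref. [3], $\rho\simeq10$.

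Two remedies are known. Hisano, Kurosawa and Nomura [7] cancel the gauge logarithms with vector-like matter whose soft masses come from a $D$-term. Their stops are light. With heavy stops, a top-Yukawa logarithm survives and gives $\rho\simeq20$ (Sec. III). Higgs mediation [8] reverses the sign of the effect, but it needs $\tan\beta\simeq40$–$50$ and leaves the selectrons light. Its sample spectra have stop-to-smuon ratios near 20.

Here we give the $Z'$ gaugino a Dirac mass. That such masses generate finite, "supersoft" scalar masses is due to Fox, Nelson and Weiner [9], and a Dirac gluino was combined with gravity mediation in Ref. [10]. With a family-dependent $Z'$, the heavy masses appear only about a factor of 30 above the stops, whatever the messenger scale. The logarithms are then short, so the finite terms must be calculated. The closest calculation is that of Argurio et al. [11], who treated massive vector-like messengers and estimated the large-momentum kernel numerically. We treat chiral matter analytically and include the hypercharge tadpole.

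The new results are the mass formulae (7)–(9), the bound (10), and a model with $\rho\simeq42$.

## II. Light smuons beside heavy stops

### 1. Soft masses in the supersoft Z′ mediation

Write $\kappa=1/16\pi^2$, and let $g_X$ and $X_i$ be the $Z'$ coupling and charges. Let $\Delta_1$, $\Delta_{1/2}$ and $\Delta_0$ be the Euclidean propagators of the $Z'$ vector, gaugino and auxiliary field, each divided by its free massless value. To first order in $g_X^2$, the scalar masses depend only on the kernel [12]

$$w(k^2)=3\Delta_1-4\Delta_{1/2}+\Delta_0 .\tag{2}$$

The charged scalar masses, and a mean scale $\bar k$ that we will need, are

$$m_i^2=\kappa g_X^2X_i^2\int dk^2\,w,\qquad 
\ln\bar k^2=\frac{\int dk^2\,w\ln k^2}{\int dk^2\,w}.\tag{3}$$

In Ref. [3] the masses are set at the messenger scale, so $\bar k\sim10^{15}$ GeV.

We instead introduce a neutral chiral field $\Phi$ and the operator

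$$\int d^2\theta\,\frac{\sqrt2}{M}\,W'^\alpha W^X_\alpha\,\Phi,\qquad \langle W'_\alpha\rangle=\theta_\alpha D',\tag{4}$$

which gives a Dirac mass $m_D=D'/M$. We assume that Eq. (4) is the only large SUSY breaking in the $Z'$ multiplet. A tachyonic mass for $\Phi$ is avoided if it is a Goldstone superfield, and a tadpole is forbidden by a parity [9,13]. Then

$$\Delta_1=1,\qquad \Delta_{1/2}=\frac{k^2}{k^2+m_D^2},\qquad \Delta_0=\frac{k^2}{k^2+4m_D^2},\tag{5}$$

and Eq. (3) gives

$$m_i^2=\frac{g_X^2X_i^2\ln4}{4\pi^2}\,m_D^2,\qquad \bar k^2=2m_D^2 .\tag{6}$$

The operator (4) produces no divergent scalar mass at any order [9]. There is therefore no large soft mass to run between $M$ and $m_D$.

### 2. The induced smuon masses

We take charges with the following properties:

- $X$ is anomaly free.
- It is vector-like on the quarks and on the leptons of each family.
- The Higgs and muon superfields are neutral.
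- ${\rm Tr}\,XY=0$, so that the assumed absence of kinetic mixing is stable at one loop.

The squarks of family $f$ then share a mass $m_{q,f}$, and its sleptons share a mass $m_{l,f}$. Put $m_3=m_{q,3}$ and $\ell_i=\ln(\bar k^2/m_i^2)$. We work at $m_i\ll\bar k$ and $\tan\beta\gg1$, and neglect the lepton Yukawa couplings.

For either smuon $\phi$, the complete $Z'$-induced mass at order $\kappa^2m_i^2$ is

$$\boxed{\;\delta m_\phi^2=-4\kappa^2\sum_a g_a^4C_a(\phi)\sum_iT_a(i)\,m_i^2\Big[\ell_i+\frac{\pi^2}{3}-3\zeta_3\Big]+g'^2Y_\phi\langle J_Y\rangle\;}\tag{7}$$

Here $C_a$ and $T_a$ are Casimirs and Dynkin indices. For hypercharge they are $Y^2$ and the sum of $Y^2$ over a multiplet. The tadpole of $J_Y=\sum Y|\phi|^2$ is

$$\begin{aligned}
\langle J_Y\rangle={}&\kappa m_A^2\Big[1+\ln\frac{m_3^2}{m_A^2}\Big]-\kappa^2\pi^2(y_t^2-y_b^2)m_3^2\\
&+\kappa^2\Big(\frac{\pi^2}{2}-9\zeta_3\Big)(g_2^2-g'^2)\sum_f\big(m_{q,f}^2-m_{l,f}^2\big).
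\end{aligned}\tag{8}$$

The Higgs soft masses are

$$m_{H_u}^2=-6\kappa y_t^2m_3^2(\ell_3+1),\qquad m_{H_d}^2=-6\kappa y_b^2m_3^2(\ell_3+1).\tag{9}$$

Electroweak breaking fixes $\mu^2\simeq-m_{H_u}^2$ and $m_A^2\simeq m_{H_d}^2-m_{H_u}^2$, so all terms in Eq. (8) are of the same loop order.

Equations (7) and (9) are derived in Appendix A, and Eq. (8) in Appendix B. Equation (8) depends on $\bar k$ only through $m_A$. The logarithm expected from the two-loop hypercharge term in the renormalization group equations [14] cancels against corrections to the heavy masses.

### 3. A lower bound on the logarithm

Consider any mediation with $0\le w\le4$. The upper limit is automatic when $0\le\Delta_j\le1$, as for mixing with states of positive norm.

By Eq. (3), $\int dk^2\,w=4K$, where $K=4\pi^2m_i^2/g_X^2X_i^2$. Let $w_0=4\theta(K-k^2)$. The product $(w-w_0)\ln(k^2/K)$ is non-negative everywhere, and $\int dk^2(w-w_0)=0$. Hence $\ln\bar k^2\ge\ln K-1$, or

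$$\ell_i\ \ge\ \ln\frac{4\pi^2}{g_X^2X_i^2}-1 .\tag{10}$$

Equation (6) exceeds this bound by only $1+\ln(2/\ln4)=1.37$.

In the model below, no other kernel of this class can reduce the first term of Eq. (7) by more than about 20% at the same charges and coupling. This includes ordinary messengers at a low scale.

### 4. An anomaly-free model

We choose

$$X=12B_3-6(B_1+B_2)+3(L_e-L_\tau).\tag{11}$$

This is the assignment of Ref. [3] at $\lambda_f=-\frac12$, with the lepton charges halved.

| Superfield | $X$ | Superfield | $X$ |
|---|---|---|---|
| $Q_{1,2}$ | $-2$ | $u^c_{1,2},\ d^c_{1,2}$ | $2$ |
| $Q_3$ | $4$ | $t^c,\ b^c$ | $-4$ |
| $L_e,\ L_\mu,\ L_\tau$ | $3,\ 0,\ -3$ | $(e^c,N^c)_{e,\mu,\tau}$ | $-3,\ 0,\ 3$ |
| $H_u,\ H_d$ | $0$ | $S_{\pm3},\ S_{\pm6}$ | $\pm3,\ \pm6$ |
| $\bar{\bf 5}'=(D',L')$ | $2$ | ${\bf 5}'=(\bar D',\bar L')$ | $-2$ |

The charges of each MSSM representation sum to zero over the families. This cancels ${\rm Tr}\,XY$ and the anomalies linear in $X$. The $YX^2$ and $X^3$ anomalies cancel within each family. The extra fields are vector-like and form complete SU(5) multiplets, so they spoil neither property.

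The total is $\sum X^2=490$. We take $g_X=0.07$, which puts the one-loop Landau pole above the Planck mass. Then

$$m_3=0.0525\,m_D,\qquad m_{q,1}=m_{q,2}=\tfrac12m_3,\qquad m_{\tilde e}=m_{\tilde\tau}=\tfrac34m_3 .$$

The singlets $S$ break U(1)$'$ with expectation values $v\simeq50$ TeV. The resulting vector mass, $M_V\simeq47$ TeV, adds $M_V^2$ to the three denominators in Eq. (5). For $m_3=20$ TeV this changes Eq. (6) by 4%, which we neglect.

Cabibbo mixing is allowed directly. Mixing with the third family comes from

$$W=y_aQ_aD'H_d+\lambda S_6\bar D'b^c+M'\bar D'D',\qquad a=1,2.\tag{12}$$

This gives $V_{cb}\simeq y_2\lambda v/(M'y_b)$. The value $M'\simeq3000$ TeV is suitable, and it is large enough for the pair to decouple from Eq. (7). A residual $Z_3$ makes $L'$ stable, so reheating must occur well below its mass.

Every product $N^c_iN^c_j$ has charge $0$, $\pm3$ or $\pm6$. An arbitrary Majorana matrix of order $v$ is therefore allowed, and with it any neutrino mixing.

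### 5. Muon dipole couplings

Since $\mu$ is large, the bino loop dominates. To first order in smuon mixing it gives [15]

$$a_\mu^{\rm SUSY}=\kappa g'^2m_\mu^2\,\frac{\mu\tan\beta}{M_1^3}\,\frac{h(y)-h(x)}{x-y},\qquad h(x)=\frac{x^2-1-2x\ln x}{(x-1)^3},\tag{13}$$

where $x=m_{\tilde\mu_L}^2/M_1^2$ and $y=m_{\tilde\mu_R}^2/M_1^2$.

The three lepton families have different charges. Any $e$–$\mu$ mixing in the slepton masses or charged-lepton Yukawa couplings therefore needs a singlet insertion. It is suppressed by $v/M_P\sim10^{-14}$ or by the squared neutrino Yukawa coupling, about $10^{-10}$. This holds for generic Planck-scale operators.

The mixing angle is then $\theta\lesssim10^{-10}$. The estimate ${\rm BR}(\mu\to e\gamma)\sim3\times10^{14}(\theta a_\mu^{\rm SUSY})^2$ is far below the limit of $1.5\times10^{-13}$ [16].

## III. Phenomenological bounds

All numbers below are direct evaluations of the formulae above. At the heavy scale we use $g_2^2=0.40$, $g'^2=0.14$, $y_t^2=0.60$ and $y_b^2=0.06$, the last corresponding to $\tan\beta=20$.

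Equation (6) gives $\ell_3=6.59$. The square brackets in Eq. (7) equal 6.27 for the third-family squarks, 7.66 for the other squarks and 6.85 for the heavy sleptons. The sums over $i$ are $19.0\,m_3^2$ for SU(2) and $30.1\,m_3^2$ for hypercharge.

Equations (8) and (9) give $\mu^2=0.173\,m_3^2$, $m_A^2=0.156\,m_3^2$ and $g'^2\langle J_Y\rangle=3.6\times10^{-4}m_3^2$. Hence

$$\begin{aligned}
\delta m_{\tilde\mu_L}^2&=(-3.9-1.8)\times10^{-4}m_3^2=-5.7\times10^{-4}m_3^2,\\
\delta m_{\tilde\mu_R}^2&=(-0.9+3.6)\times10^{-4}m_3^2=+2.7\times10^{-4}m_3^2 .
\end{aligned}\tag{14}$$

The right-handed smuon is pushed up, and $\rho\simeq42$. The next order is of relative size $6\kappa y_t^2\ell_3\simeq15\%$.

**Comparison with earlier mechanisms.** Masses generated at $10^{15}$ GeV give, at leading logarithm [6],

$$\delta m_\phi^2=-8\kappa^2\int d\ln Q\,\sum_ag_a^4C_a\sum_iT_am_i^2 .\tag{15}$$

One-loop running gives $\int g_2^4\,d\ln Q=4.5$ and $\int g'^4\,d\ln Q=0.93$. The sums $(\sum T_2m^2,\ \sum Y^2m^2)/m_3^2$ are $(7.8,\,20.7)$ for $\lambda_f=\frac16$ and $(9,\,19)$ for $\lambda_f=-1$. For Eq. (11) they are $(2.8,\,4.4)$.

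In a $D$-term spectrum, an unsuppressed top Yukawa coupling requires $m_Q^2+m_U^2+m_{H_u}^2=0$. The two-loop beta function [14] then contains

$$4\kappa^2g'^2Y_\phi\,y_t^2\,(2m_Q^2+7m_U^2).$$

Vector-like matter without Yukawa couplings cannot cancel this term at every scale. Integrated from the unification scale, it gives the third entry below.

| Mediation | $\lvert\delta m^2\rvert/m_{\tilde t}^2$ | $\rho$ |
|---|---|---|
| Ref. [3], $\lambda_f=\frac16$ or $-1$ | $(1.0$–$1.1)\times10^{-2}$ | about 10 |
| Eq. (11), masses set at $10^{15}$ GeV | $3.4\times10^{-3}$ | 17 |
| Mechanism of Ref. [7], with heavy stops | $(2$–$3)\times10^{-3}$ | about 20 |
| **This work** | $5.7\times10^{-4}$ | **42** |

The first three entries are leading-logarithm estimates. Relative to Ref. [3], the Dirac mass reduces $|\delta m^2|$ by a factor of 6 and the charges by a further factor of 3.

**A sample spectrum.** Take $m_3=20$ TeV, so that $m_D=380$ TeV. Then $\mu=8.3$ TeV and $m_A=7.9$ TeV. The other squarks are at 10 TeV, and the selectrons and staus are at 15 TeV.

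This stop mass is the one found in Ref. [1] to give 125 GeV for a degenerate spectrum, within an uncertainty of about 2 GeV. We have not recomputed the Higgs mass for our spectrum. Equation (14) scales with $m_3^2$, so $m_3$ can be adjusted without changing $\rho$.

Let gravity mediation supply $(M_1,M_2,M_3)=(0.5,\,0.9,\,2.6)$ TeV, and left- and right-handed smuon masses of 1.11 and 0.95 TeV. The shifts (14) are $-(0.48\ {\rm TeV})^2$ and $+(0.33\ {\rm TeV})^2$, which bring both smuons to 1.0 TeV. They are corrections of 19% and 12% in the squared masses. With the charges of Ref. [3] the left-handed shift would be $-(2\ {\rm TeV})^2$, and the same smuon mass would need an 80% cancellation.

Using $-h'(4)=0.0253$ and $g'^2=0.13$ at 1 TeV, Eq. (13) gives

$$a_\mu^{\rm SUSY}\simeq3.1\times10^{-10}\,\frac{\tan\beta}{20},\tag{16}$$

in agreement with Eq. (1). Chargino and higher-order terms change this at the 10% level.

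The left-right mixings $m_l\mu\tan\beta$ are $1.8\times10^4\ {\rm GeV}^2$ for the smuons and $2.9\times10^5\ {\rm GeV}^2$ for the staus. Both are more than ten times below the metastability limit, which is roughly $270\ {\rm GeV}\times m_{\tilde l}$ [15]. By contrast, the 2–3 TeV smuons of Ref. [3] would need $\mu\tan\beta\sim10^4$ TeV to reach the former anomaly, and vacuum stability excludes this [17].

## IV. Conclusion

A Dirac $Z'$ gaugino and the charges (11) reduce the tachyonic smuon term of IeffSUSY by a factor of about 18. This lets 20 TeV stops coexist with TeV smuons without a cancellation. The remainder is given in closed form, and its logarithm is close to the smallest possible for a non-negative kernel. The same U(1)$'$ suppresses $\mu\to e\gamma$ while allowing quark and neutrino mixing.

The left-handed term is still negative, so gravity mediation is needed for it as well as for the gauginos. The values of $\mu$ and $v$ are inputs, and the electroweak scale is tuned as in other heavy-stop models. We assume real gravity-mediated parameters that are universal for squarks. We have not studied dark matter or recast collider searches. Finally, hidden sectors can add non-supersoft terms [18]. By the second row of the table, these must supply less than about 10% of $m_3^2$.

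## Appendix A

**The gauge term.** Write $\int_p=\int d^4p/(2\pi)^4$. A light scalar receives [12]

$$\delta m_\phi^2=-\sum_ag_a^4C_a\int_p\frac{\mathcal C_a(p^2)}{p^2},\tag{A1}$$

where $\mathcal C=3C_1-4C_{1/2}+C_0$ is the supertrace of the gauge-current correlators.

At our order, each heavy multiplet contributes $T_a$ times the result for one chiral field of unit charge under an auxiliary U(1) with coupling $e$. Let its scalar mass be $m$. We split the integral at $\Lambda$, with $m\ll\Lambda\ll\bar k$.

Below $\Lambda$, the one-loop correlators of a massive scalar and a massless fermion give

$$\mathcal C=-\kappa\int_0^1dx\Big\{[4-12x(1-x)]\ln\Big(1+\frac{m^2}{x(1-x)p^2}\Big)-8x\ln\Big(1+\frac{m^2}{(1-x)p^2}\Big)\Big\}.$$

Its Mellin transform, with ${\rm B}$ the Euler beta function, is

$$\begin{aligned}
\int_0^\infty\frac{dp^2}{p^{2s}}\,\mathcal C&=-\frac{\kappa\pi\,m^{2-2s}}{(1-s)\sin\pi s}\Big[4{\rm B}(s,s)-12{\rm B}(1+s,1+s)-\frac{8}{s(1+s)}\Big]\\
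&=4\kappa m^2\Big[\frac1s-\ln m^2+\frac{\pi^2}{3}-3+O(s)\Big].
\end{aligned}$$

Therefore $\mathcal C\to4\kappa m^2/p^2$ at large $p$, and

$$\int_0^{\Lambda^2}dp^2\,\mathcal C=4\kappa m^2\Big[\ln\frac{\Lambda^2}{m^2}+\frac{\pi^2}{3}-3\Big].\tag{A2}$$

Above $\Lambda$ the matter is massless. Give all propagators of the auxiliary multiplet one arbitrary form factor $\Delta(p^2)$, which preserves SUSY. The vacuum energy at order $e^2g_X^2$ can be written in two ways:

$$\frac{e^2}{2}\int_p\Delta\,\mathcal C=\frac{g_X^2}{2}\int_k w\,C^{(2)}(k^2).\tag{A3}$$

Here $C^{(2)}$ is the $O(e^2)$ part of the $Z'$-current correlator. Its three components are equal by SUSY, so we compute the scalar one. Reducible diagrams are proportional to ${\rm Tr}\,XY$ and drop out.

Use Feynman gauge and set $q'=q-p$. The seagull, vector, auxiliary-field and gaugino parts of the scalar self-energy have the combined numerator

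$$4q'^2-(2q'+p)^2+p^2+4p\cdot q'=0 .$$

Vector and auxiliary-field exchange between the two scalar lines has the numerator $(q+q')\cdot(q+q'+2k)-p^2$. Thus

$$C^{(2)}=e^2X^2\int_p\frac{\Delta}{p^2}F,\qquad 
F=\int_q\frac{q^2+q'^2+(q+k)^2+(q'+k)^2-2p^2-2k^2}{q^2q'^2(q+k)^2(q'+k)^2}.\tag{A4}$$

Write the angular average of $F$ as $\kappa f(p^2/k^2)/k^2$. Since $\Delta$ is arbitrary, Eq. (A3) implies

$$p^2\,\mathcal C=\kappa^2g_X^2X^2\int dk^2\,w(k^2)\,f(p^2/k^2).\tag{A5}$$

We now need two integrals. The first is

$$\int_p\frac{1}{p^{2+2u}(p+q)^2}=\frac{\kappa\,q^{-2u}}{u(1-u)} .$$

The second is the massless two-loop self-energy with index $1+u$ on its central line. It equals $\kappa^2k^{-2-2u}\mathcal K(u)$, where [19]

$$\mathcal K(u)=8\sum_{n\ge1}\frac{(-1)^{n+1}n}{(n^2-u^2)^2},\qquad \mathcal K(0)=6\zeta_3 .$$

For $0<u<1$ these give

$$\int_0^\infty d\tau\,\tau^{-u}f(\tau)=\frac{4}{u^2(1-u)^2}-2\mathcal K(u)-2\mathcal K(u-1).\tag{A6}$$

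Set $u=1-s$. The $n=1$ term of $\mathcal K(u)$ is $2/s^2+2/s+\frac32+O(s)$, and the remaining terms telescope to $-\frac32+O(s)$. Equation (A6) becomes $4/s+12-12\zeta_3+O(s)$.

In particular $f(0)=4$, so Eq. (A5) joins onto the result below $\Lambda$. This is an independent check of Eq. (A4). We obtain

$$\int_{\Lambda^2}^\infty dp^2\,\mathcal C=4\kappa m^2\Big[\ln\frac{\bar k^2}{\Lambda^2}+3-3\zeta_3\Big].\tag{A7}$$

Adding Eqs. (A2) and (A7) and inserting the sum in Eq. (A1) gives the first term of Eq. (7).

**The Higgs masses.** Take a background $m_t=y_t|H_u|$ with $m_3\ll m_t\ll\bar k$. The one-loop $Z'$-current correlator contains

$$-12\kappa X_t^2\,\frac{m_t^2}{k^2}\Big[\ln\frac{k^2}{m_t^2}+1\Big].$$

The potential $\frac12g_X^2\int_k wC$ is then $-6\kappa m_3^2m_t^2[\ln(\bar k^2/m_t^2)+1]$. This equals the term linear in $m_3^2$ of the MSSM one-loop potential at renormalization scale $Q=\bar k$.

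The running Higgs mass therefore vanishes at $Q=\bar k$. Expanding the same one-loop potential for $m_t\ll m_3$ gives $-6\kappa m_t^2m_3^2(\ell_3+1)$, which is Eq. (9). The bottom sector is identical.

## Appendix B

**Matching.** Let $n_i=|\phi_i|^2$ and $J_z=\sum z_in_i$, where the charges $z_i$ are conserved by the interaction considered. Below $\bar k$, $Z'$ exchange is replaced by mass terms $\sum x_in_i$ and an additive constant $c$ in $\langle J_z\rangle$.

To fix these, modulate $g_X^2$ with a momentum $P\ll\bar k$ and work to first order in it. The effective theory gives the response $R(P)+c$, where

$$R=-\sum_jx_j\langle J_z\,n_j\rangle(P)$$

is evaluated with massless fields.

In the full theory the response is an integral of the three-point function of the conserved current multiplets $(z,X,X)$. At first order in $g_a^2$ or $y^2$ the beta functions do not enter, so this function is superconformal. For commuting currents it is then fixed by the anomaly ${\rm Tr}\,zX^2$ [20], which is not renormalized. (Ref. [21] uses this reasoning for the axial triangle.) The Ward identities and dimensional analysis leave no freedom in its contact terms.

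The response thus keeps its lowest-order value, $\kappa\sum z_im_i^2[\ln(P^2/\bar k^2)+{\rm const}]$. This has two consequences:

1. The coefficient of $\ln P^2$ determines the corrections to the $x_i$.
2. For hypercharge the response vanishes, because ${\rm Tr}\,YX^2=0$.

The physical hypercharge tadpole is therefore

$$U=\langle J_Y\rangle_{\rm eff}-R(P).$$

We use bare quantities in dimensional reduction with $d=4-2\epsilon$, dropping the usual $\overline{\rm DR}$ constants. The integrals are

$$J=\Gamma(\epsilon-1)x^{1-\epsilon},\qquad I=\frac{\Gamma(1-\epsilon)^2\Gamma(\epsilon)\Gamma(2\epsilon-1)}{\Gamma(2-\epsilon)}x^{1-2\epsilon},$$

$$B=\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}P^{-2\epsilon},\qquad T=B\,\frac{\Gamma(2\epsilon)\Gamma(1-\epsilon)\Gamma(1-2\epsilon)}{\Gamma(1+\epsilon)\Gamma(2-3\epsilon)}P^{-2\epsilon}.$$

They are the tadpole, the two-loop vacuum integral with one massive line, the massless bubble and the nested massless bubble. With $\zeta_2=\pi^2/6$ and a prime for $d/dx$,

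$$B^2-2T=-P^{-4\epsilon}\Big(\frac1\epsilon+7\Big),\qquad JJ'+(xI)'=-x^{1-2\epsilon}\Big(\frac1\epsilon+3+2\zeta_2\Big).\tag{B1}$$

At one loop,

$$U=\kappa\sum_iz_i\,[J(x_i)+x_iB]=\kappa\sum_iz_ix_i\Big[\ln\frac{x_i}{P^2}+1\Big].\tag{B2}$$

For $z=Y$ and $x_i=m_i^2$ this vanishes within each degenerate set of squarks or sleptons.

**Gauge corrections.** For one scalar put $G=\sum_ag_a^2C_a$. In units of $\kappa^2G$, the two-loop vacuum energy has three parts:

- the vector gives $\frac12J^2-\frac{2-2\epsilon}{1-2\epsilon}J^2$;
- the auxiliary field gives $\frac12J^2$;
- the gaugino gives $-2xI$.

Their sum is

$$V_2=-\kappa^2G\,x^{2-2\epsilon}\Big(\frac1\epsilon+4-2\zeta_2\Big).$$

Equation (A4) with $\Delta=1$ gives $\langle nn\rangle_2=\kappa^2G\,(4T-2B^2-12\zeta_3)$. Hence

$$U_2=z\,\big[V_2'+x\langle nn\rangle_2\big]=\kappa^2zGx\Big[4\ln\frac{x}{P^2}+8+4\zeta_2-12\zeta_3\Big].$$

The coefficient of $\ln P^2$ requires $x=m^2(1-4\kappa G)$. Inserting this in Eq. (B2) cancels $4\ln(x/P^2)+8$ and leaves

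$$\kappa^2zGm^2(4\zeta_2-12\zeta_3).$$

The sum $\sum YG$ equals $\frac34(g_2^2-g'^2)$ over one family of squarks, and its negative over one family of sleptons. The gluon and $Z'$ contributions cancel in each set. This gives the last term of Eq. (8).

**Yukawa corrections.** Consider $W=y\phi_1\phi_2\phi_3$, with $x_1=x_2=x$ and $\phi_3$ neutral under $X$. By symmetry we may take $z=(-\frac12,-\frac12,1)$. The vacuum energy is

$$V_2=\kappa^2y^2\Big[\sum_{i<j}J(x_i)J(x_j)-\sum_ix_iI(x_i)\Big].$$

The massless correlators at this order are $\langle n_in_j\rangle_2=-\kappa^2y^2B^2$ for $i\ne j$ and $\langle n_in_i\rangle_2=-2\kappa^2y^2T$.

Let $\eta=x_3+2\kappa y^2J(x)$ be the low-energy squared mass of $\phi_3$, and let $\sigma=x_1-x_3$. Then

$$\begin{aligned}
U&=\kappa\,[J(\eta)-J(\sigma+\eta)-\sigma B]+\kappa^2y^2\,[JJ'+(xI)'-x(B^2-2T)]\\
&=\kappa\eta\Big[\ln\frac{\eta}{x}-1\Big]-\kappa\sigma\Big[\ln\frac{\sigma}{P^2}+1\Big]+\kappa^2y^2x\Big[2\ln\frac{x}{P^2}+4-2\zeta_2\Big].
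\end{aligned}$$

The coefficient of $\ln P^2$ requires $\sigma=m^2(1+2\kappa y^2)$. What remains beyond lowest order is

$$\kappa\eta\Big[\ln\frac{\eta}{m^2}-1\Big]-2\zeta_2\kappa^2y^2m^2 .\tag{B3}$$

The top coupling contains six such triples with $z_3=\frac12$, and the bottom coupling contains six with $z_3=-\frac12$. They give the second term of Eq. (8).

For the first term of Eq. (B3) we use the full Higgs squared masses. Including $\mu^2$, these are approximately $0$ for $H_u$ and $m_A^2$ for $H_d$. This gives the first term of Eq. (8). Since $\mu^2=O(\kappa m_3^2)$, its appearance in the two-loop terms is of higher order.

**Check.** The two-loop hypercharge beta function of Ref. [14] is proportional to $S+2\kappa S'$, where $S={\rm Tr}\,Yx$. For our spectrum,

$$S'=2\sum YGm^2+3(y_t^2-y_b^2)m_3^2 .$$

The mass corrections found above give

$$S=-4\kappa\sum YGm^2-6\kappa(y_t^2-y_b^2)m_3^2 .$$

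Thus $S+2\kappa S'=0$, as the absence of a $\bar k$ logarithm requires.
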